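\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\prob}{\operatorname{Prob}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\esssup}{\operatorname{esssup}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Long-time tails without a scaling assumption]{Long-time tails in the parabolic Anderson model\\ without a scaling assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u$ solve $\partial_tu=\kappa\Delta u+\xi u$ on $\Z^d$ with $u(0,\cdot)\equiv1$, where $\xi$ is i.i.d.\ and $\esssup\xi(0)=0$. Biskup and K\"onig found the moment asymptotics, the Lifshitz tails and the almost-sure asymptotics of this model under a hypothesis of regular variation. We remove that hypothesis from all three results and bound the errors. For every non-degenerate law, every $p>0$ and $d\ge2$, we prove that $\log\langle u(t,0)^p\rangle=-\chi(pt)(1+O(t^{-1/(d+2)}))$, where $\chi$ is given by a variational formula on the lattice. The rate does not depend on the law, and it is attained whenever the law has an atom at zero. In $d=1$ the absolute error is $O(\log t)$. A second variational formula gives the Lifshitz tails and the almost-sure asymptotics.
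\end{abstract}

\maketitle

\section{Introduction and statement of results}

\subsection{Model and motivation}
A particle diffusing in a random absorbing medium survives for a long time only if it stays in a region of exceptionally weak absorption. The same rare regions, called islands, carry the lowest eigenvalues of the associated random Schr\"odinger operator. Both effects are described by the parabolic Anderson model
\[
\partial_tu(t,x)=\kappa\Delta u(t,x)+\xi(x)u(t,x),\qquad u(0,x)=1,\qquad x\in\Z^d .
\]
Here $\kappa>0$, $\Delta f(x)=\sum_{y\sim x}(f(y)-f(x))$, and the $\xi(x)$ are i.i.d.\ with values in $[-\infty,\infty)$. We write $\prob$ and $\langle\,\cdot\,\rangle$ for probability and expectation with respect to $\xi$. The solution is understood in the Feynman--Kac sense,
\[
u(t,x)=\E_x\exp\int_0^t\xi(X(s))\,ds,
\]
where $X$ is the random walk with generator $\kappa\Delta$.

For potentials bounded from above, the large-$t$ behavior of $u(t,0)$ and of its moments was determined by Biskup and K\"onig \cite{BK}. Van der Hofstad, K\"onig and M\"orters \cite{HKM} later placed this case in a list of four universality classes. Both papers pass to a scaling limit. They therefore need the upper tail of $\xi(0)$ to vary regularly, and they give no rate of convergence. In this paper we work on the lattice at a fixed time. This lets us treat all laws at once and, for the moments, find the best rate that is valid for all of them.

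\subsection{Assumptions}
Throughout, $\xi(0)$ is not almost surely constant, and $H(\theta)=\log\langle e^{\theta\xi(0)}\rangle$ is finite for all $\theta>0$. Except in Theorem~\ref{thm:all}, our results also assume
\begin{equation}\label{B}
\esssup\xi(0)=0 .
\end{equation}
Every potential bounded from above satisfies \eqref{B} after a shift. We assume nothing else about the upper tail.

For comparison, the results of \cite{BK} require a scale function $a_t$ such that $a_t^{d+2}t^{-1}H(yt\,a_t^{-d})$ converges to a negative multiple of $y^\gamma$, with $\gamma\in[0,1)$. Under this Scaling Assumption, \cite[Theorem~1.2]{BK} states that $\log\langle u(t,0)^p\rangle$ is asymptotic to a constant times $pt/a_{pt}^2$.

The results are stated next. Section~2 explains the method and discusses earlier work and open problems. Section~3 collects the tools. The moments and the Lifshitz tails are treated in Section~4, and the almost-sure asymptotics in Section~5. The letters $c$ and $C$ denote positive constants that depend only on $d$, $\kappa$, $p$ and the law of $\xi(0)$.

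\subsection{Main results}

\subsubsection{The variational formulas}
Put $V=-\xi$, $h(\theta)=-H(\theta)$ for $\theta>0$, and $h(0)=0$. We use the convention $0\cdot\infty=0$. Test functions are real and finitely supported, $\|f\|$ is the $\ell^2$-norm, and $\|\nabla f\|^2$ is the sum of $(f(x)-f(y))^2$ over unoriented edges. For a potential $W$ let
\[
\cQ_W(f)=\kappa\|\nabla f\|^2+\sum_xW(x)f(x)^2,\qquad
\cF(f)=\kappa\|\nabla f\|^2+\sum_xh\bigl(f(x)^2\bigr).
\]
Then $\langle e^{-\cQ_V(f)}\rangle=e^{-\cF(f)}$. The moments are described by
\[
\chi(t)=\inf\bigl\{\cF(f)\colon\|f\|^2=t\bigr\}.
\]
Under \eqref{B} we also define $\alpha_t=(t/\chi(t))^{1/2}$, the Cram\'er transform $J(w)=\sup_{\theta\ge0}[h(\theta)-\theta w]$, and
\[
\cE(L)=\inf\Bigl\{\cQ_W(\varphi)\colon\|\varphi\|=1,\ \ W\colon\supp\varphi\to[0,\infty),\ \sum_{x\in\supp\varphi}J(W(x))\le L\Bigr\}.
\]
We call the last sum the \emph{cost} of $(W,\varphi)$. Lemmas~\ref{lem:chi} and~\ref{lem:lip} show that $ct^{d/(d+2)}\le\chi(t)=o(t)$ and $cL^{-2/d}\le\cE(L)=o(1)$ for large $t$ and $L$.

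\subsubsection{Moment asymptotics}
Our main result is the following.

\begin{theorem}\label{thm:mom}
Assume \eqref{B} and let $p\in(0,\infty)$. If $d\ge2$, then for all large $t$
\begin{equation}\label{main}
c\,\alpha_t^{d-1}-C\log t\ \le\ \log\bigl\langle u(t,0)^p\bigr\rangle+\chi(pt)\ \le\ C\,t^{-\frac1{d+2}}\chi(t).
\end{equation}
In particular,
\begin{equation}\label{rate}
\log\bigl\langle u(t,0)^p\bigr\rangle=-\chi(pt)\bigl(1+O(t^{-\frac1{d+2}})\bigr).
\end{equation}
If $d=1$, then $\log\langle u(t,0)^p\rangle=-\chi(pt)+O(\log t)$.
\end{theorem}

\begin{remark}
The rate in \eqref{rate} is optimal in every dimension $d\ge2$. If $\prob(\xi(0)=0)>0$, then $h$ is bounded, so $\chi(t)\asymp t^{d/(d+2)}$ by Lemma~\ref{lem:chi}. Both bounds in \eqref{main} then have order $t^{(d-1)/(d+2)}$.
\end{remark}

\begin{remark}
Under the Scaling Assumption, comparison with \cite{BK} shows that $\alpha_t$ is asymptotic to a multiple of $a_t$. In general there is no scaling exponent at all. Let $b_1=1$, $v_k=e^{-b_k}$ and $b_{k+1}=e^{1/v_k}$, and let $V(0)=v_k$ with probability proportional to $e^{-b_k}$. Then $h(t)=t^{o(1)}$ along $t=1/v_k$, and $h(t)=t^{1-o(1)}$ along $t=b_{k+1}/v_k$. By Lemma~\ref{lem:chi}, $\log\chi(t)/\log t$ has lower limit $d/(d+2)$ and upper limit $1$.
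\end{remark}

A much simpler argument covers unbounded potentials.

\begin{theorem}\label{thm:all}
Let $d\ge1$ and $p\in(0,\infty)$. Without assuming \eqref{B}, for all large $t$
\[
-C\log t\ \le\ \log\bigl\langle u(t,0)^p\bigr\rangle+\chi(pt)\ \le\ C\,t^{\frac d{d+2}}\log t .
\]
\end{theorem}

If $\esssup\xi(0)\ne0$, then $|\chi(t)|\ge ct$ for large $t$. Hence in $d\ge2$ formula \eqref{rate} holds for \emph{every} non-degenerate i.i.d.\ potential with finite $H$.

\subsubsection{Lifshitz tails}
Let $n(E)$ be the integrated density of states of $-\kappa\Delta+V$, that is, the limiting number per site of Dirichlet eigenvalues up to $E$ in large cubes. Sites with $V=\infty$ are deleted. Put
\[
\eps(L)=\cE(L)^{1/2}\,|\log\cE(L)|^{d+3}\quad\text{if }d\ge2,\qquad\quad \eps(L)=\cE(L)^{1/10}\quad\text{if }d=1 .
\]

\begin{theorem}\label{thm:lif}
Assume \eqref{B}. Then for all large $L$
\[
n\bigl((1-C\eps(L))\,\cE(L)\bigr)\ \le\ e^{-L}\ \le\ n\bigl((1+C\eps(L))\,\cE(L)\bigr).
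\]
\end{theorem}

\subsubsection{Almost-sure asymptotics}
The walk has to be able to reach distant islands, so we keep the connectivity conditions of \cite[Theorem~1.5]{BK}. They concern only the lower tail of $\xi(0)$. Let $p_{\rm c}(d)$ be the site percolation threshold and $\mathcal C_\infty$ the infinite cluster of $\{\xi>-\infty\}$.

\begin{theorem}\label{thm:as}
Assume \eqref{B}. Assume also that $\prob(\xi(0)>-\infty)>p_{\rm c}(d)$ if $d\ge2$, and that $\langle\log(1+V(0))\rangle<\infty$ if $d=1$. Then, almost surely on $\{0\in\mathcal C_\infty\}$,
\[
\log u(t,0)=-t\,\cE(d\log t)\,\bigl(1+O(\eps(d\log t))\bigr),\qquad t\to\infty .
\]
\end{theorem}

\section{Heuristics, earlier work, and open problems}

\subsection{Heuristic picture}
For a finite set $\Lambda$ let
\[
\lambda(\Lambda)=\inf\{\cQ_V(\varphi)\colon\|\varphi\|=1,\ \supp\varphi\subset\Lambda\}
\]
be the lowest Dirichlet eigenvalue. The first moment behaves like $\langle e^{-t\lambda(\Lambda)}\rangle=\langle\sup_fe^{-\cQ_V(f)}\rangle$, where $\|f\|^2=t$. Moving the supremum outside the expectation gives $e^{-\chi(t)}$. The logarithmic loss in this exchange is the amount of information needed to describe the ground state $f$.

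Put $R=t^{1/(d+2)}$. One expects that an island has at most $O(R^d)$ sites and that $\lambda\approx\chi(t)/t$. Since $-\kappa\Delta f\le\lambda f$, the total variation of $\Delta f$ is then at most of order $\lambda\sqrt{tR^d}\approx\chi(t)/R$. We can thus divide space into about this many cubes, on each of which $f$ is nearly harmonic and so has a short description.

Done directly, this loses powers of $\log t$. To avoid them we describe $f$ less accurately where it is large, and we center the error so that it enters only at second order. What remains is a price for each site at which $f$ is small. This price is recovered, because a function with many such sites is far from minimizing $\cF$.

\subsection{Relation to earlier work}
The closest results are Theorems~1.2, 1.3 and~1.5 of \cite{BK}. They extend the work of Donsker and Varadhan \cite{DV} and Antal \cite{A} on Bernoulli traps; see Sznitman \cite{S} for the continuum. The case $\gamma=1$ was settled in \cite{HKM}, and double-exponential and heavier tails in \cite{GM}, again under regularity hypotheses. For Bernoulli traps much is known about the geometry of the island \cite{Bo,BC,DFSX}. In particular, \cite{DFSX} bounds the boundary of the range of the walk by surface order times a power of $\log t$. For general laws, the landscape approach \cite{DFM} estimates the integrated density of states up to constant factors in the energy. A time-dependent variational formula appears, for a different model, in \cite{FU}.

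Brydges, van der Hofstad and K\"onig \cite{BHK} proved non-asymptotic upper bounds for arbitrary functionals of local times. Theorem~\ref{thm:all} is close to these in spirit. A loss proportional to the volume of the box is, however, too large for Theorem~\ref{thm:mom}, since $\chi(t)$ itself can be of volume order.

Several of our tools are borrowed. Lemma~\ref{lem:loc} is the IMS localization formula, used in the same way in \cite[Lemma~4.6]{BK}. Folding onto a torus goes back to \cite{DV}. The random choice in Lemma~\ref{lem:net} is Maurey's empirical method \cite{P}. That low complexity makes a mean-field bound sharp is the principle of \cite{CD}, and we implement it by a mixture of likelihood ratios, as in universal coding. Controlling a boundary layer by truncation is familiar from free boundary problems \cite{AC,Bu}. Section~5 follows the strategy of \cite[Section~5]{BK}.

\subsection{Open problems}
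(1) \emph{The error for an individual law.} The two bounds in \eqref{main} match when there is an atom at zero, but not in general. We expect the absolute error in $d\ge2$ to be $O(t^{(d-1)/(d+2)})$ for all laws, and of order $\alpha_t^{d-1}$ under the Scaling Assumption. We have not proved either statement.

(2) \emph{The error in the tails.} We do not know whether the logarithms in $\eps(L)$ can be removed for all laws. The exponent $1/10$ in $d=1$ is not claimed to be optimal.

\section{Preliminaries}

\subsection{Tilted laws}
For $\theta>0$, tilt the law of $V(0)$ by the density $e^{h(\theta)-\theta V(0)}$. The tilted law has mean $h'(\theta)$, variance $-h''(\theta)$ and relative entropy
\[
j(\theta)=h(\theta)-\theta h'(\theta)>0 .
\]
The function $j$ is non-decreasing, and concavity gives
\begin{equation}\label{tangent}
h(a)\le j(\theta)+a\,h'(\theta),\qquad a\ge0 .
\end{equation}
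Also $h(\theta)/\theta$ is non-increasing, so $h$ is subadditive. Under \eqref{B}, $h$ is non-decreasing, $j\le h$, $h(\theta)=o(\theta)$ as $\theta\to\infty$, and $J(h'(\theta))=j(\theta)$.

\begin{lemma}\label{lem:var}
Assume \eqref{B}. For $\theta>0$, the quantity $\theta^2|h''(\theta)|$ is at most $C(1+j(2\theta))^2$ and at most $Ch(\theta)(1+h(\theta))$.
\end{lemma}

\begin{proof}
Let $Y=\theta(V(0)-h'(\theta))$, and let $E$ denote the tilted expectation. Then
\begin{align*}
\log Ee^{Y/2}&=h(\theta)-h(\theta/2)-\tfrac12\theta h'(\theta)\le\tfrac12j(\theta),\\
\log Ee^{-Y}&=h(\theta)-h(2\theta)+\theta h'(\theta)\le\theta\bigl(h'(\theta)-h'(2\theta)\bigr)\le j(2\theta),
\end{align*}
where the last step uses $j'(a)=-ah''(a)$. Hence $Ee^{|Y|/2}\le2e^{j(2\theta)/2}$, which gives the first bound. For $\theta\ge1$ the second follows from it, since $j(2\theta)\le2h(\theta)$ and $h(\theta)\ge h(1)$. For $\theta\le1$ we have $EY^2\le C\langle(\theta V)^2e^{-\theta V}\rangle\le C\langle1-e^{-\theta V}\rangle\le Ch(\theta)$.
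\end{proof}

\subsection{Localization and folding}
A cube of side $\rho$ has $\rho^d$ sites. For each integer $\rho\ge1$ fix a function $\eta$ supported in such a cube, with $\|\eta\|=1$, $\eta^2\le C\rho^{-d}$ and $\|\nabla\eta\|^2\le C\rho^{-2}$. Let $\eta_z$ be its translates. We shall also use that
\begin{equation}\label{FK}
\sum_{x\in A}f(x)^2\ge\tfrac12\|f\|^2\quad\Longrightarrow\quad|A|^{2/d}\|\nabla f\|^2\ge c\|f\|^2 .
\end{equation}
Indeed, the Poincar\'e inequality on blocks of side $r$ gives $\sum_Af^2\le2|A|r^{-d}\|f\|^2+Cr^2\|\nabla f\|^2$, and we take $r=\lceil(8|A|)^{1/d}\rceil$.

\begin{lemma}\label{lem:chi}
We have $h(t)\le\chi(t)\le h(t)+2d\kappa t$, and $\chi(t)/t$ is non-increasing. Under \eqref{B}, $\chi$ is non-decreasing, $\chi(t)=o(t)$, and for large $t$
\[
ct^{d/(d+2)}\le\chi(t)\le Ct^{d/(d+2)}h(t).
\]
Moreover, under \eqref{B} and for large $t$, if $\|f\|^2\ge t$ and $\cF(f)\le2\chi(t)$, then $|f|\ge1$ at $c\alpha_t^d$ sites or more.
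\end{lemma}

\begin{proof}
The first two bounds follow from subadditivity and from a test function on one site. The monotonicity statements are inherited from $h$. Assume \eqref{B}. The test function $\sqrt t\,\eta$ gives $\chi(t)\le Ct\rho^{-2}+C\rho^dh(t\rho^{-d})$. Taking $\rho$ large and fixed shows $\chi(t)=o(t)$, and $\rho=\lceil t^{1/(d+2)}\rceil$ gives the displayed upper bound. For $f$ as in the last assertion, $h(1)\sum_{|f|<1}f^2\le2\chi(t)=o(t)$, so \eqref{FK} applies to $\{|f|\ge1\}$. This proves the assertion. It also gives $\chi(t)\ge c\alpha_t^d$, which is the displayed lower bound.
\end{proof}

\begin{lemma}\label{lem:loc}
Let $f\ne0$ be a function on $\Z^d$ or on the torus of side $3\rho$, and let $W$ be finite on $\supp f$. Then
\begin{equation}\label{IMS}
\sum_z\|\eta_zf\|^2=\|f\|^2,\qquad\sum_z\cQ_W(\eta_zf)\le\cQ_W(f)+C\rho^{-2}\|f\|^2 .
\end{equation}
Consequently there is a $\psi$ with $\|\psi\|=\|f\|$, supported in $\supp f$ and in a cube of side $\rho$, such that $\cQ_W(\psi)\le\cQ_W(f)+C\rho^{-2}\|f\|^2$. The same holds with $\cF$ in place of $\cQ_W$.
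\end{lemma}

\begin{proof}
For an edge $\{x,y\}$,
\[
\sum_z\bigl(\eta_z(x)f(x)-\eta_z(y)f(y)\bigr)^2=(f(x)-f(y))^2+f(x)f(y)\sum_z(\eta_z(x)-\eta_z(y))^2 .
\]
This gives \eqref{IMS}. For $\psi$ take a multiple of the function $\eta_zf$ with the smallest Rayleigh quotient. For the statement about $\cF$, take $W=h'(f^2)$ and use \eqref{tangent}.
\end{proof}

The next lemma says that a function which is nearly optimal for $\chi$ cannot be spread out.

\begin{lemma}\label{lem:fold}
For every $f$ on $\Z^d$, every $\theta>0$ and every integer $r\ge1$,
\[
\sum_x\min\Bigl(\frac{f(x)^2}\theta,1\Bigr)\le(3r)^d+\frac{\cF(f)-\chi(\|f\|^2)+Cr^{-2}\|f\|^2}{j(\theta)} .
\]
\end{lemma}

\begin{proof}
Define $\tilde f\ge0$ on the torus of side $3r$ by $\tilde f(y)^2=\sum_{k\in\Z^d}f(y+3rk)^2$. Then $\|\tilde f\|=\|f\|$, and $\|\nabla\tilde f\|\le\|\nabla f\|$ by the triangle inequality. Write $h=h_1+h_2$ with $h_1(a)=j(\theta)\min(a/\theta,1)$. The ratio $h_2(a)/a$ is non-increasing. This is clear for $a\le\theta$, and for $a>\theta$ its derivative is $(j(\theta)-j(a))/a^2$. So $h_2$ is subadditive, and therefore
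\[
\cF(\tilde f)\le\cF(f)-\sum_xh_1(f(x)^2)+(3r)^dj(\theta).
\]
By Lemma~\ref{lem:loc}, the left side is at least $\chi(\|f\|^2)-Cr^{-2}\|f\|^2$.
\end{proof}

\subsection{Ground states}
Assume \eqref{B} in this subsection. A \emph{ground state} in $\Lambda$ is a non-negative eigenfunction for $\lambda(\Lambda)<\infty$, extended by zero to $\Z^d$.

\begin{lemma}\label{lem:flux}
Let $f$ be a ground state with eigenvalue $\lambda$, and let $a\ge0$. Put $g=(f-a)_+$ and $\Phi=\lambda\sum_{f>a}f$. Then $\kappa\sum_{\Z^d}|\Delta g|\le2\Phi$ and $\sum Vg\le\Phi$.
\end{lemma}

\begin{proof}
On $\{f>a\}$ we have $-\kappa\Delta g+Vf\le\lambda f$, and elsewhere $-\Delta g\le0$. Both claims follow because $\sum_{\Z^d}\Delta g=0$.
\end{proof}

Put $B(f)=\sum_x\min(f(x)^2,1)$. A dyadic cube is a set $2^kz+\{0,\dots,2^k-1\}^d$ with $z\in\Z^d$ and $k\ge0$.

\begin{lemma}\label{lem:low}
For every dyadic cube $\Lambda$ of large side $\rho$ there is a random variable $N_\Lambda\ge0$ with $\langle e^{N_\Lambda}\rangle\le e^2$ such that all $f$ supported in $\Lambda$ satisfy
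\[
B(f)\le C(\log\rho)^2\bigl(N_\Lambda+\cQ_V(f)\bigr).
\]
\end{lemma}

\begin{proof}
Fix $v_0>0$ with $\prob(V(0)\ge v_0)>0$. Tile $\Lambda$ by dyadic blocks of side $b$, and call a block empty if $V<v_0$ on it. We can choose $b^d\le C\log\rho$ so that a block is empty with probability at most $\rho^{-d}$. Let $N_\Lambda$ be the number of empty blocks. By independence, $\langle e^{N_\Lambda}\rangle\le e^2$. The empty blocks contribute at most $b^dN_\Lambda$ to $B(f)$. In any other block, join each site by a path to a site with $V\ge v_0$. This bounds $\sum f^2$ over the block by $Cb^{d+1}$ times the block's share of $\cQ_V(f)$.
\end{proof}

\subsection{Nearly harmonic functions}
Let $d\ge2$. For a dyadic cube $Q$ of side $r$, let $Q^*$ and $Q^{**}$ be the concentric cubes of sides $3r$ and $5r$. We use three standard facts \cite[Chapters~4 and~6]{LL}.
\begin{itemize}
\item For $r\ge2$, the Dirichlet Green function $G$ of $-\Delta$ in $Q^{**}$ satisfies $0\le G\le C\log r$.
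\item A non-negative function harmonic in $Q^{**}$ has comparable values on $Q^*$.
\item If a function is harmonic and bounded by $a$ in a ball of radius $\ell$, its gradient at the center is at most $Ca/\ell$.
\end{itemize}

\begin{lemma}\label{lem:net}
Let $Q$ have side $r\ge2$, and let $m\ge\delta\ge1$. There is a family $\cN(Q,m,\delta)$ of at most $\exp\{C\log^{d+1}(mr)\}$ functions on $Q$ with the following property. Suppose that $g\ge0$, $\max_{Q^*}g\le m$ and $\sum_{Q^{**}}|\Delta g|\le\delta$. Then there is a random member $\psi$ of the family such that, on $Q$,
\begin{equation}\label{net}
g\le\mathsf E\psi\le g+1\qquad\text{and}\qquad|\psi-g|\le C\delta\log r .
\end{equation}
Moreover, $\min_{Q^*}g\ge c\max_{Q^*}g-C\delta\log r$.
\end{lemma}

\begin{proof}
Write $g=v+w$ with $w=-\sum_{y\in Q^{**}}G(\cdot,y)\Delta g(y)$. Then $|w|\le C\delta\log r$, and $v$ is harmonic in $Q^{**}$ and non-negative. The Harnack inequality gives the last assertion. Also $|v|\le M:=Cmr$ on $Q^*$.

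Let $k=\lceil\log_24M\rceil$. We claim that the functions harmonic in $Q^{**}$ and bounded by $M$ on $Q^*$ fall into $e^{Ck^{d+1}}$ classes, each lying within $1/2$ on $Q$ of a representative. If $r\le4k$, it suffices to record $\lfloor2v\rfloor$ on $Q$. Otherwise take concentric cubes $Q^*=Q_0\supset\dots\supset Q_k\supset Q$ with gaps $\lfloor r/k\rfloor$. A harmonic function bounded by $a$ on $Q_i$ has gradient at most $Cak/r$ on $Q_{i+1}$. Recording it to precision $a/4$ on a grid of $Ck^d$ points therefore determines it within $a/2$ on $Q_{i+1}$. Apply this $k$ times, each time to the difference between $v$ and the representative of its current class, starting from the zero function. Each step multiplies the number of classes by at most $e^{Ck^d}$, and the claim follows.

Let $\cN(Q,m,\delta)$ consist of the functions $\bar v+\frac12+\sigma\delta G(\cdot,y)$, where $\bar v$ is a representative, $\sigma\in\{-1,0,1\}$ and $y\in Q^{**}$. Given $g$, let $\bar v$ represent $v$. With probability $|\Delta g(y)|/\delta$ choose the site $y$ and $\sigma=-\operatorname{sign}\Delta g(y)$. With the remaining probability choose $\sigma=0$. The last term then has mean $w$, and \eqref{net} follows.
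\end{proof}

\section{Proof of Theorems~\ref{thm:mom}, \ref{thm:all} and~\ref{thm:lif}}

We first reduce the moments to eigenvalues. This step does not use \eqref{B}.

\begin{lemma}\label{lem:red}
If $t$ is large and $\Lambda$ is a cube of side $\rho\le t^2$, then
\[
|\Lambda|^{-1}\bigl\langle e^{-pt\lambda(\Lambda)}\bigr\rangle\le\bigl\langle u(t,0)^p\bigr\rangle\le t^C\Bigl(e^{Ct/\rho^2}\bigl\langle e^{-pt\lambda(\Lambda)}\bigr\rangle+e^{-\chi(pt)}\Bigr).
\]
\end{lemma}

\begin{proof}
At a maximum point $x$ of a ground state we have $u(t,x)\ge e^{-t\lambda(\Lambda)}$. Translation invariance gives the first inequality.

Let $\Lambda^{(k)}=[-k,k]^d\cap\Z^d$ and $k_0=\lceil t\log t\rceil$. For $k\ge k_0$, the walk makes $k$ or more jumps by time $t$ with probability at most $e^{-k}$. Split according to its maximal displacement, and apply the spectral theorem and Lemma~\ref{lem:loc} in $\Lambda^{(k_0)}$. This gives
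\begin{equation}\label{uupper}
u(t,0)\le t^C\exp\Bigl\{Ct\rho^{-2}-t\min_z\lambda(z+\Lambda)\Bigr\}+\sum_{k>k_0}e^{-k}\max_{\Lambda^{(k)}}e^{-tV},
\end{equation}
where $z+\Lambda$ runs over the translates meeting $\Lambda^{(k_0)}$. For $a_k\ge0$ we have $(\sum a_k)^p\le C\sum k^{2p}a_k^p$. Hence the $p$-th moment of the last sum is at most $e^{-h(pt)-pk_0/2}$, which is at most $e^{-\chi(pt)}$ by Lemma~\ref{lem:chi}. In the $p$-th power of the first term, bound the maximum over $z$ by a sum.
\end{proof}

From now on we write $t$ for $pt$ and estimate $\langle e^{-t\lambda(\Lambda)}\rangle$. Under \eqref{B} we have $\chi(pt)\asymp\chi(t)$, so this changes only constants. We abbreviate
\[
R=t^{1/(d+2)},\qquad\alpha=\alpha_t,\qquad\omega=\chi(t)/R=\alpha^{-2}R^{d+1},
\]
the last two under \eqref{B}. By Lemma~\ref{lem:chi}, $\alpha\to\infty$, $\alpha\le CR$ and $\omega\ge cR^{d-1}$.

\subsection{The lower bound}
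By Lemma~\ref{lem:loc}, a cube $\Lambda$ of side $\lceil t\rceil$ supports an $f$ with $\|f\|^2=t$ and $\cF(f)\le\chi(t)+1$. Since $t\lambda(\Lambda)\le\cQ_V(f)$, we get $\langle e^{-t\lambda(\Lambda)}\rangle\ge e^{-\chi(t)-1}$. This proves the lower bounds in Theorem~\ref{thm:all} and, for $d=1$, in Theorem~\ref{thm:mom}. In $d\ge2$ we gain a surface term by letting $f$ respond to the potential on the boundary of the island.

\begin{proof}[Proof of Theorem~\ref{thm:mom}, lower bound for $d\ge2$]
Let $k=\lceil c_0\alpha^{d-1}\rceil$ with $c_0$ small. Take $f\ge0$ supported in a cube of side $\lceil t\rceil$, with $\|f\|^2=t+k$ and
\[
\cF(f)\le\chi(t+k)+1\le\chi(t)+k\alpha^{-2}+1 .
\]
Let $\Lambda$ be that cube enlarged by one layer. By Lemma~\ref{lem:chi} and the isoperimetric inequality, the outer boundary of $\{f\ge1\}$ contains $k$ sites of the same parity. No two of them are adjacent.

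At such a site $y$ put $a=f(y)<1$ and $b=\kappa\sum_{x\sim y}f(x)\ge\kappa$. The part of $\cQ_V(f)$ that depends on $a$ is $(2d\kappa+V(y))a^2-2ab$. At each of the $k$ sites, replace $a$ by the minimizer $a_V=b/(2d\kappa+V(y))$. The new function has squared norm at least $t$. By independence,
\[
\bigl\langle e^{-t\lambda(\Lambda)}\bigr\rangle\ge e^{-\cF(f)}\Bigl(\inf_{0\le a\le1,\ b\ge\kappa}\Gamma(a,b)\Bigr)^k,\qquad
\Gamma(a,b)=\frac{\langle e^{b^2/(2d\kappa+V(0))}\rangle}{\langle e^{2ab-(2d\kappa+V(0))a^2}\rangle}.
\]
The denominator is at most $e^{2b}$ and the numerator is at least $ce^{cb^2}$. So $\Gamma\ge2$ for large $b$. For $b$ in a compact interval, the numerator exceeds the denominator by at least $\langle1-e^{-2d\kappa(a-a_V)^2}\rangle$. This is continuous in $(a,b)$, and it is positive because $a_V$ is not almost surely constant. Thus $\inf\Gamma>1$. Since $\alpha\to\infty$, we get $\langle e^{-t\lambda(\Lambda)}\rangle\ge e^{-\chi(t)+ck}$.
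\end{proof}

\subsection{The upper bound}
We start with an estimate that loses a multiple of the volume. It does not use \eqref{B}.

\begin{lemma}\label{lem:crude}
Let $|\Lambda|=v\le t/4$ and $\Psi\ge v$. Let $\mathcal A$ be the event that some ground state $f$ in $\Lambda$ with $\|f\|^2=t$ satisfies $\sum_\Lambda|\Delta f|\le\Psi$. Then
\[
\bigl\langle e^{-t\lambda(\Lambda)};\mathcal A\bigr\rangle\le\exp\{-\chi(t)+Cv\log(2\Psi/v)\}.
\]
\end{lemma}

\begin{proof}
Let $\lambda=\lambda(\Lambda)$, $\tau=v/\Psi$, $f_0=\tau\lfloor f/\tau\rfloor$ and $f_1=f-f_0$. Then $0\le f_1\le\min(f,\tau)$. The equation $(V-\lambda)f=\kappa\Delta f$ on $\supp f$ gives
\[
\cQ_V(f_0)-\lambda\|f_0\|^2=\cQ_V(f_1)-\lambda\|f_1\|^2\le4d\kappa v+\kappa\tau\Psi\le Cv .
\]
Since $\|f_0\|\ge\sqrt t/2$, the function $\psi=\sqrt t\,f_0/\|f_0\|$ satisfies $\cQ_V(\psi)\le t\lambda+Cv$. It is determined by the integer vector $\tau^{-1}\Delta f_0$ on $\Lambda$, whose $\ell^1$-norm is at most $\Psi^2/v+4dv$. So there are at most $(C\Psi/v)^{2v}$ possible $\psi$. Each has $\langle e^{-\cQ_V(\psi)}\rangle\le e^{-\chi(t)}$.
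\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}, upper bound]
Take $\rho=\lceil R\rceil$ in Lemma~\ref{lem:red} and $\Psi=4d\sqrt{vt}$ in Lemma~\ref{lem:crude}. With this choice $\mathcal A$ occurs whenever $\lambda(\Lambda)<\infty$.
\end{proof}

The next proposition is the core of the paper.

\begin{proposition}\label{prop:core}
Assume \eqref{B}, $d\ge2$ and $\alpha^2\ge R$. Let $\Lambda$ be a dyadic cube of side $\rho\in[\alpha\sqrt R,2\alpha\sqrt R)$. Then, for large $t$,
\[
\bigl\langle e^{-t\lambda(\Lambda)}\bigr\rangle\le e^{-\chi(t)+C\omega}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:mom}, upper bound for $d\ge2$]
If $\alpha^2\ge R$, combine Proposition~\ref{prop:core} with Lemma~\ref{lem:red}, noting that $t\rho^{-2}\le\omega$. If $\alpha^2<R$, take $\rho=\lceil R\rceil$, so that $t\rho^{-2}\le R^d\le\omega$. On $\{\lambda(\Lambda)>\alpha^{-2}\}$ we have $e^{-t\lambda(\Lambda)}\le e^{-\chi(t)}$. On the complement, Lemma~\ref{lem:flux} gives $\sum|\Delta f|\le C\alpha^{-2}\sqrt{tR^d}=C\omega$. Lemma~\ref{lem:crude} with $\Psi=C\omega$ finishes the proof.
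\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:core}]
The hypothesis gives $\omega\le R^d$ and $\rho\le2\alpha^2$. We shall construct a random variable $\Xi$ with $\langle e^\Xi\rangle=1$ such that
\begin{equation}\label{goal}
t\lambda(\Lambda)\ge\chi(t)-\Xi-C\omega\qquad\text{on }\{\lambda(\Lambda)\le\alpha^{-2},\ N_\Lambda\le2\chi(t)\}.
\end{equation}
This suffices, because the complement of this event contributes at most $Ce^{-\chi(t)}$.

Fix a potential in the event and a ground state $f$ with $\|f\|^2=t$. Let $g=(f-1)_+$, and let $\Phi$ be as in Lemma~\ref{lem:flux} with $a=1$. We have
\begin{equation}\label{Bbound}
\alpha^{-2}B(f)\le C\omega .
\end{equation}
Indeed, if $\alpha^2\le R^{1+2/d}$, then $B(f)\le\rho^d\le CR^{d+1}$. Otherwise $\chi(t)\le R^{d+1-2/d}$, and Lemma~\ref{lem:low} gives the same bound.

Let $K$ be a large constant, to be fixed at the end. In this proof $c$ and $C$ do not depend on $K$, while $C_K$ may.

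\smallskip
\emph{Step 1: a partition adapted to $g$.}
Let $D$ be the union of those connected components of $\{g>K\}$ on which $g$ somewhere exceeds $2K$. Each of them has diameter at least $c\alpha$. To see this, let $M_0>2K$ be the maximum of $g$ on the component. There $-\kappa\Delta g\le2\alpha^{-2}M_0$, while $g\le K$ on its outer boundary. Optional stopping shows that the expected exit time from the maximum point is at least $\alpha^2/4$, and the claim follows.

For a dyadic cube $Q$ that meets $D$, let $r(Q)$ be its side, and let its \emph{level} $m(Q)$ be the least power of $2$ that is at least $\max_{Q^*}g$. Thus $K<m(Q)\le2\sqrt t$. Call $Q$ \emph{regular} if
\[
2\le r(Q)\le m(Q)^6\qquad\text{and}\qquad\sum_{Q^{**}}|\Delta g|\le m(Q)^{1/32}.
\]
Starting from $\Lambda$, split a cube into its $2^d$ children unless it misses $D$, is a single site, or is regular. Call the final cubes \emph{leaves}, and let $S\supset D$ be the union of the leaves that meet $D$. By Lemma~\ref{lem:net}, for large $K$,
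\begin{equation}\label{comparable}
c\,m(Q)\le g\le m(Q)\quad\text{on every regular cube }Q .
\end{equation}
In particular $g\ge cK\ge1$ on $S$. A regular leaf of level $m$ is \emph{soft} if $j(8m^2)\le m^{7/8}$, and \emph{stiff} otherwise. Let $v_m$ be the total number of sites in stiff leaves of level $m$.

\smallskip
\emph{Step 2: the variable $\Xi$.}
We define a probability measure $\pi$ on functions $\psi$ on $\Lambda$. It does not depend on $V$. Start with $Q=\Lambda$, and choose one of four options with equal probability:
\begin{enumerate}
\item[(a)] set $\psi=0$ on $Q$;
\item[(b)] choose the values of $\psi$ on $Q$ independently, giving $k=1,2,\dots$ probability proportional to $k^{-2}$;
\item[(c)] choose $m=2^k$, with $k$ distributed as in (b), and choose $\psi$ on $Q$ uniformly from $\cN(Q,m,m^{1/32})$;
\item[(d)] split $Q$ and treat its children independently in the same way.
\end{enumerate}
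For a single site, (c) and (d) are read as (a). Put
\[
\Xi=\log\sum_\psi\pi(\psi)\exp\sum_{x\in\Lambda}\bigl[h(\psi(x)^2)-V(x)\psi(x)^2\bigr].
\]
Each exponential has mean one, so $\langle e^\Xi\rangle=1$.

We now pick one $\psi$ close to $g$. Off $S$ let $\psi=0$. On the stiff leaves and the single-site leaves in $S$ let $\psi=\lceil g\rceil$. There $h(\psi^2)\ge h(g^2)$ and $\psi^2\le g^2+3g$.

On a soft leaf of level $m$, first let $\psi$ be the random function of Lemma~\ref{lem:net}. Its variance at each site is at most $Cm^{1/16}\log^2m$. By \eqref{comparable}, for large $K$, its values lie in $[cm,2m]$ and $\mathsf E\psi^2\le g^2+4g$. By Lemma~\ref{lem:var}, the second derivative of $y\mapsto h(y^2)$ on $[cm,2m]$ is at least $-Cm^{-2}(1+j(8m^2))^2$. The factor $1+j(8m^2)$ is at most $2m^{7/8}$. It is also at most $1+h(8m^2)\le Ch(g^2)$. Taylor's formula at $\mathsf E\psi\ge g$ now gives
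\[
\mathsf Eh(\psi^2)\ge h(g^2)-Cm^{-17/16}(\log m)^2h(g^2)\ge h(g^2)-Ch(g^2)g^{-33/32}.
\]
On each soft leaf, fix a realization of $\psi$ for which the sum of $h(\psi^2)-V\psi^2$ over the leaf is at least its mean. Since $\sum Vg\le\Phi$, we obtain
\begin{equation}\label{mix}
\sum_S\bigl[h(g^2)-Vg^2\bigr]\le\Xi-\log\pi(\psi)+4\Phi+C\sum_Sh(g^2)g^{-33/32}.
\end{equation}

\smallskip
\emph{Step 3: the weight of $\psi$.}
The level of a child is at most that of its parent. Charging the leaves to their parents, we get
\[
-\log\pi(\psi)\le C\log^{d+1}t+C\sum_{Q\text{ split}}\log^{d+1}\bigl(m(Q)r(Q)\bigr)+C\sum_mv_m\log m .
\]
There are two kinds of split cubes. Write $r=r(Q)$ and $m=m(Q)$.

Suppose $r\le m^6$. Then $\sum_{Q^{**}}|\Delta g|>m^{1/32}$, and so
\[
\log^{d+1}(mr)\le Cm^{1/64}\le Cr^{-1/384}\sum_{Q^{**}}|\Delta g| .
\]
A site lies in at most $5^d$ cubes $Q^{**}$ of each size. By Lemma~\ref{lem:flux}, these cubes contribute at most $C\Phi$ in total.

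Suppose $r>m^6$. The cube $Q$ meets a component of $D$, whose diameter is at least $c\alpha$. Since $r\le2\alpha^2$, the cube $Q^*$ contains at least $c\min(r,\alpha)\ge c\sqrt r$ sites of $D$. All of them satisfy $g^6<r$. Summing over powers $r$ of two, these cubes contribute at most
\[
C\sum_{x\in D}\ \sum_{r>g(x)^6}r^{-1/2}\log^{d+1}r\le C\sum_Dg^{-2}\le C\sum_Sh(g^2)g^{-33/32}.
\]

Define
\[
Y=\kappa\|\nabla g\|^2+\sum_Sh(g^2)-\chi(t),\qquad\Pi=\Phi+\sum_Sh(g^2)g^{-33/32}+\sum_mv_m\log m .
\]
We have $t\lambda(\Lambda)=\cQ_V(f)\ge\kappa\|\nabla g\|^2+\sum_SVg^2$. With \eqref{mix} and the bounds just proved, this gives
\begin{equation}\label{almost}
t\lambda(\Lambda)\ge\chi(t)-\Xi+Y-C\Pi-C\omega .
\end{equation}

\smallskip
\emph{Step 4: the excess $Y$ pays for $\Pi$.}
For $m\ge2K$ let $g_m=(g-m)_+$, which is supported in $S$, and put $Y_m=\cF(g_m)-\chi(\|g_m\|^2)\ge0$. By Lemma~\ref{lem:chi}, $\chi(\|g_m\|^2)\ge\alpha^{-2}\|g_m\|^2$. Hence
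\[
Y_m+\sum_{S\cap\{g\le m\}}h(g^2)\le Y+\alpha^{-2}\bigl(t-\|g_m\|^2\bigr)\le Y+2\alpha^{-2}\sum f\min(f,m+1).
\]
For $m\ge1$ define the non-increasing functions
\[
A(m)=\sum_x\min\bigl(g_{2K}(x)^2/m^2,1\bigr),\qquad Z(m)=\alpha^{-2}\sqrt{tA(m)}=\omega\sqrt{A(m)/R^d}.
\]
The sites with $f\le4K+2$ are controlled by \eqref{Bbound}. At the other sites $f\le2g_{2K}$, and we use the Cauchy--Schwarz inequality. This yields
\begin{equation}\label{trunc}
Y_m+\sum_{S\cap\{g\le m\}}h(g^2)\le Y+C_K\omega+4mZ(m),\qquad m\ge2K,
\end{equation}
and in the same way $\Phi\le C_K\omega+Z(1)$.

Lemma~\ref{lem:fold}, applied to $g_{2K}$ with $\theta=1$ and $r=\lceil R\rceil$, gives $A(1)\le C(R^d+Y_{2K})$. Since $\omega\le R^d$,
\[
Z(1)\le C\omega+C\sqrt{\omega Y_{2K}}.
\]
Inserting this in \eqref{trunc} with $m=2K$ gives $Y_{2K}\le2Y+C_K\omega$. Put $M=2Y+C_K\omega$, with $C_K$ so large that $M\ge Y_{2K}+\omega$ and that $M$ dominates the term $Y+C_K\omega$ in \eqref{trunc}. Then $Z(1)\le C\sqrt{\omega M}\le CM$, and so
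\begin{equation}\label{pay1}
\Phi\le C_K\omega+C\sqrt{\omega M}.
\end{equation}
The right side of \eqref{trunc} is now at most $CmM$. Summing over dyadic ranges of $g$, which start at $cK$, we get
\begin{equation}\label{pay2}
\sum_Sh(g^2)g^{-33/32}\le CK^{-1/32}M .
\end{equation}

It remains to treat a level $m$ with $j(8m^2)>m^{7/8}$. Apply Lemma~\ref{lem:fold} to $g_{2K}$ with $\theta=8m^2$ and $r=\lceil(tm^{-7/8})^{1/(d+2)}\rceil$. Since $m^{7/8}\le t$ and $d/(d+2)\ge1/2$,
\[
A(m)\le Cm^{-7/16}(R^d+M),\qquad\text{whence}\qquad Z(m)\le Cm^{-7/32}M .
\]
On a stiff leaf of level $m$ we have $h(g^2)\ge ch(8m^2)\ge cm^{7/8}$. So \eqref{trunc}, used at $2m$, gives
\[
v_m\le Cm^{-7/8}\bigl(M+m^{25/32}M\bigr)\le Cm^{-3/32}M .
\]
Summing over the powers of two $m>K$,
\begin{equation}\label{pay3}
\sum_mv_m\log m\le CK^{-1/32}M .
\end{equation}

By \eqref{pay1}--\eqref{pay3} we can fix $K$ so large that the term $C\Pi$ in \eqref{almost} is at most $M/2+C_K\omega\le Y+C_K\omega$. This proves \eqref{goal}.
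\end{proof}

In one dimension an eigenfunction can be computed from left to right, and a martingale replaces the partition.

\begin{proof}[Proof of Theorem~\ref{thm:mom}, upper bound for $d=1$]
Let $\Lambda$ have $\lceil\sqrt t\,\rceil$ sites. By Lemma~\ref{lem:red}, it suffices to show $\langle e^{-t\lambda(\Lambda)};\lambda(\Lambda)\le1\rangle\le t^Ce^{-\chi(t)}$.

Choose an interval $I\subset\Lambda$ that minimizes $\lambda(I)+t^{-2}|I|$. Then $\lambda:=\lambda(I)\le\lambda(\Lambda)+1/t\le2$. Let $f$ be a ground state in $I$ with $\|f\|^2=t$. We have $f\ge t^{-2}$ on $I$. Otherwise, setting $f$ to zero at one site would raise its Rayleigh quotient by at most $Ct^{-5/2}$, and one of the two remaining intervals would contradict the choice of $I$.

Let $a=\min I$. For $E,b\ge0$ define $\psi$ by $\psi(a-1)=0$, $\psi(a)=b$ and the recursion $\kappa\Delta\psi=(V-E)\psi$. If the recursion meets a site with $V=\infty$, set $\psi=0$ beyond that site. For fixed $(I,E,b)$, the value $\psi(x)$ depends only on the $V(y)$ with $y<x$. Successive conditioning gives
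\begin{equation}\label{mart}
\Bigl\langle\exp\sum_I\bigl[h(\psi^2)-V\psi^2\bigr]\Bigr\rangle=1 .
\end{equation}
Now round $\lambda$ down to $E\in t^{-8}\Z$, and round $f(a)$ up to $b\in t^{-8}\Z$. The Wronskian identity for $q=\psi/f$ reads
\[
q(x+1)-q(x)=\frac{\lambda-E}{\kappa f(x)f(x+1)}\sum_{y=a}^xq(y)f(y)^2,\qquad x,x+1\in I .
\]
By induction, $0\le q(x+1)-q(x)\le\kappa^{-1}t^{-3}q(x)$. Hence $f\le\psi\le(1+1/t)f$ on $I$. Since $\sum Vf^2\le2t$,
\[
t\lambda=\cQ_V(f)\ge\cF(f)-\sum_I\bigl[h(\psi^2)-V\psi^2\bigr]-C .
\]
Here $\cF(f)\ge\chi(t)$. Summing \eqref{mart} over the at most $t^C$ possible triples $(I,E,b)$ completes the proof.
\end{proof}

\subsection{Proof of Lifshitz tails}
From now on we assume \eqref{B}, take $L$ large, and write $\alpha=\cE(L)^{-1/2}$ and $\eps=\eps(L)$. We first show that $\cE$ is regular even when $J$ is not.

\begin{lemma}\label{lem:lip}
We have $cL^{-2/d}\le\cE(L)=o(1)$ and $J(4\alpha^{-2})\le CL\alpha^{-d}$. For $0\le s\le c$,
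\begin{equation}\label{lip}
\cE((1-s)L)\le(1+Cs+C/\alpha)\,\cE(L).
\end{equation}
\end{lemma}

\begin{proof}
Since $J(w)<\infty$ for $w>0$, small constant potentials on large cubes show that $\cE(L)\to0$. Suppose $(W,\varphi)$ has cost at most $L$ and $\cQ_W(\varphi)\le E$. The set $\{W\le2E\}$ carries at least half of $\|\varphi\|^2$, so by \eqref{FK} it has at least $cE^{-d/2}$ sites. Thus $J(2E)\le CLE^{d/2}$. Since $J(2E)\ge h(1)-2E$, the first assertions follow.

For \eqref{lip}, take $(W,\varphi)$ of cost at most $L$ with $\cQ_W(\varphi)\le\alpha^{-2}+\alpha^{-3}$. We may assume that the cost exceeds $L/2$, and we must lower it by $sL$. Give the layer $\{x_i=k\}$ the \emph{price}
\[
\sum_{x_i=k}\varphi(x)^2+\kappa\alpha^2\sum_{x_i=k}\sum_\pm\bigl(\varphi(x\pm e_i)-\varphi(x)\bigr)^2 .
\]
For each $i$ the prices add up to at most $5$. Call a layer expensive if its price exceeds $C_0/\alpha$, and cheap otherwise. Let $A$ be the set of sites of $\supp\varphi$ whose $d$ layers are all expensive. Then $|A|\le(5\alpha/C_0)^d$, and we fix $C_0$ so that $|A|J(4\alpha^{-2})\le L/8$.

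Suppose $A$ carries cost at least $L/4$. On $A$ replace $W$ by $(1-8s)W+8s\cdot4\alpha^{-2}$. By convexity of $J$ the cost drops by at least $sL$. The energy grows by at most $32s\alpha^{-2}$.

Otherwise the cheap layers of some direction and some parity carry cost at least $L/(8d)$. List those of positive cost in increasing order of price per cost, and take the shortest initial segment of cost at least $sL$. Its total price $P$ is at most $40ds+C_0/\alpha$. Delete these layers and close the gaps. The squared norm stays at least $1-P$. Since $(a+b)^2\le2a^2+2b^2$, the energy grows by at most $\alpha^{-2}P$. Normalizing gives \eqref{lip}.
\end{proof}

\begin{proposition}\label{prop:tail}
Let $\Lambda_L$ be a cube of side $\lceil L^2\rceil$. For large $L$,
\begin{align}
\prob\bigl(\lambda(\Lambda_L)\le(1-C\eps)\cE(L)\bigr)&\le e^{-L-\sqrt L},\label{tailup}\\
\prob\bigl(\lambda(\Lambda_L)\le(1+C\eps)\cE(L)\bigr)&\ge e^{-L+\sqrt L}.\label{taillow}
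\end{align}
\end{proposition}

For a function $\psi$ and $s>0$ put
\[
y_\psi(s)=\sum_{\supp\psi}h'(s\psi^2)\psi^2,\qquad L_\psi(s)=\sum_{\supp\psi}j(s\psi^2).
\]
Then $L_\psi(s)$ is the cost of the potential $h'(s\psi^2)$, and $sy_\psi(s)+L_\psi(s)=\sum h(s\psi^2)$.

\begin{proof}[Proof of \eqref{tailup}]
Let $q_L(\psi)$ be the infimum of $\sum W\psi^2$ over the potentials $W$ on $\supp\psi$ of cost at most $L$, with $\inf\emptyset=\infty$. It is monotone in $|\psi|$. We have
\begin{equation}\label{cramer}
\prob\Bigl(\sum V\psi^2<q_L(\psi)\Bigr)\le e^{-L}.
\end{equation}
Indeed, if $L_\psi(s)=L$ for some $s$, then $q_L(\psi)\le y_\psi(s)$, and the exponential Chebyshev inequality applies. If $L_\psi(s)<L$ for all $s$, then $q_L(\psi)=0$. If $L_\psi(s)>L$ for all $s$, then $\langle e^{-s\sum V\psi^2}\rangle\le e^{-L}$, and $s\downarrow0$ gives $\prob(\sum V\psi^2<\infty)\le e^{-L}$.

Let $\Lambda$ be a dyadic cube of side $\rho\asymp\alpha^{3/2}$ if $d\ge2$, and $\rho\asymp\alpha^{11/10}$ if $d=1$. We claim that there is a deterministic family $\cG$ with $\log|\cG|\le C\eps L$ and the following property. On the event $\{\lambda(\Lambda)\le\alpha^{-2},\,N_\Lambda\le2L\}$ there are a ground state $f$, a number $a\ge0$ and $\psi\in\cG$ such that
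\begin{equation}\label{sandwich}
(f-a)_+\le\psi\le f,\qquad\|(f-a)_+\|^2\ge(1-C\eps)\|f\|^2 .
\end{equation}

Let $d\ge2$. Put $v=\min(L,\rho^d)\ge c\alpha^2$ and normalize $\|f\|^2=\alpha^2v$. By Lemma~\ref{lem:low} and the trivial bound $B(f)\le\rho^d$, we have $B(f)\le Cv\log^2\alpha$. Therefore
\begin{equation}\label{l1}
\sum f\min(f,1)\le C\alpha v\log\alpha .
\end{equation}
Let $g=(f-1)_+$. Starting from $\Lambda$, split a dyadic cube $Q$ as long as it has more than one site and $\sum_{Q^{**}}|\Delta g|>1$. By Lemma~\ref{lem:flux} and \eqref{l1}, at most $Cv\alpha^{-1}\log^2\alpha$ cubes are split. On single-site leaves round $g$ to an integer. On the other leaves use Lemma~\ref{lem:net} with $m=\alpha\sqrt v$ and $\delta=1$. Each leaf has at most $\exp\{C\log^{d+1}\alpha\}$ options. So $g$ lies uniformly within $a_0=C\log\alpha$ of a member $\psi_0$ of a fixed family of logarithmic size at most $Cv\alpha^{-1}\log^{d+3}\alpha$. Take $\psi=(\psi_0-a_0)_+$ and $a=1+2a_0$. The second part of \eqref{sandwich} follows from \eqref{l1}.

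Let $d=1$, and normalize $\|f\|=1$. On blocks of length $\lceil\alpha^{1/2}\rceil$ the oscillation of $f$ is at most $C\alpha^{-3/4}$. On each block let $\psi$ be the minimum of $f$, rounded down to a multiple of $\alpha^{-3/4}$, and take $a=C\alpha^{-3/4}$. Then $a\sqrt\rho\le C\eps$ and $\log|\cG|\le C\alpha^{3/5}\log\alpha\le C\eps L$. The claim is proved.

Let $L'=L+\log|\cG|$. By \eqref{cramer}, with probability at least $1-e^{-L}$ we have $\sum V\psi^2\ge q_{L'}(\psi)$ for all $\psi\in\cG$. If \eqref{sandwich} also holds, then $f'=(f-a)_+$ satisfies
\[
\lambda(\Lambda)\|f\|^2\ge\kappa\|\nabla f'\|^2+q_{L'}(f')\ge\cE(L')\|f'\|^2 .
\]
With \eqref{lip} and Lemma~\ref{lem:low}, this gives $\prob(\lambda(\Lambda)\le(1-C\eps)\cE(L))\le2e^{-L}$. Since $L^{-1/2}\le C\eps$, we may apply this bound at $L+2\sqrt L$ at the price of a larger $C$. Finally $\rho^{-2}\le C\eps\cE(L)$. Lemma~\ref{lem:loc} and a union bound over the at most $CL^{2d}$ translates of $\Lambda$ that meet $\Lambda_L$ give \eqref{tailup}.
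\end{proof}

\begin{proof}[Proof of \eqref{taillow}]
Let $\tau=\alpha^{-\min(1,d/2)}$, so that $cL^{-1/2}\le\tau\le\eps$. By Lemma~\ref{lem:loc} there is a pair $(W,\varphi)$ in $\Lambda_L$ with cost at most $L$ and $\cQ_W(\varphi)\le\alpha^{-2}+C\alpha^{-3}$. We may take $\varphi$ to be a normalized ground state of $-\kappa\Delta+W$ on its support. Then $\varphi\le e^2e^{\alpha^2\kappa\Delta}\varphi$ pointwise, and the heat kernel bound gives $\varphi^2\le C\alpha^{-d}$.

Put $y_0=\sum W\varphi^2$. By the definition of $J$,
\begin{equation}\label{dual}
sy_\varphi(s)+L_\varphi(s)=\sum h(s\varphi^2)\le sy_0+L .
\end{equation}
Let $C_1$ be a constant to be chosen. By continuity there is an $s>0$ with
\[
L_\varphi(s)+C_1\tau s\alpha^{-2}=(1+\tau)L .
\]
Then \eqref{dual} gives $y_\varphi(s)\le y_0+C_1\tau\alpha^{-2}-\tau L/s$. On the other hand, by \eqref{lip},
\[
\kappa\|\nabla\varphi\|^2+y_\varphi(s)\ge\cE((1+\tau)L)\ge(1-C\tau)\alpha^{-2}.
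\]
It follows that $L/s\le(C_1+C)\alpha^{-2}$.

Tilt each $V(x)$ with parameter $s\varphi(x)^2$. Under the tilted law, $T=s\sum V\varphi^2$ has mean $sy_\varphi(s)$. Call its variance $\sigma^2$, and put $M=L+s\alpha^{-2}$. By \eqref{dual}, $\sum h(s\varphi^2)\le2M$. By Lemma~\ref{lem:lip},
\[
1+h(s\varphi^2)\le1+J(4\alpha^{-2})+4\alpha^{-2}s\varphi^2\le CM\alpha^{-d}.
\]
Lemma~\ref{lem:var} now gives $2\sigma\le C_2\tau M$, with $C_2$ independent of $C_1$. Choose $C_1=C_2$.

The event $|T-sy_\varphi(s)|\le2\sigma$ has tilted probability at least $3/4$. On it,
\[
\lambda(\Lambda_L)\le\kappa\|\nabla\varphi\|^2+T/s\le(1+C\tau)\alpha^{-2},
\]
and the density of the tilted law is at most $e^{L_\varphi(s)+2\sigma}\le e^{(1+C\tau)L}$. Hence
\[
\prob\bigl(\lambda(\Lambda_L)\le(1+C\tau)\cE(L)\bigr)\ge\tfrac34e^{-(1+C\tau)L}.
\]
Apply this at $(1-C_3\tau)L$ with $C_3$ large, and use \eqref{lip}.
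\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lif}]
For a cube $\Lambda$ of side $\rho$,
\[
(\rho+1)^{-d}\prob(\lambda(\Lambda)\le E)\le n(E)\le\rho^d\prob(\lambda(\Lambda)\le E+C\rho^{-2}).
\]
Both inequalities follow from the min-max principle and the ergodic theorem. For the first, use ground states in non-adjacent translates of $\Lambda$ as test functions. For the second, use \eqref{IMS}: the map $f\mapsto(\eta_zf)_z$ is an isometry into $\bigoplus_z\ell^2(z+\Lambda)$ that raises Rayleigh quotients by at most $C\rho^{-2}$. Now take $\Lambda=\Lambda_L$ and apply Proposition~\ref{prop:tail}. The factors $e^{\pm\sqrt L}$ absorb the powers of $\rho$, and $L^{-4}\le C\eps\cE(L)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:as}}

We work along $L=dk$ with $k$ an integer. By \eqref{lip}, $\cE(d\log t)=(1+O(\eps))\cE(L)$ whenever $|\log t-k|\le1$.

\subsection{The upper bound}
Let $t\in[e^{k-1},e^k]$, and use \eqref{uupper} with $\Lambda=\Lambda_L$. Altogether at most $(Cke^k)^d$ translates occur for these $t$. By \eqref{tailup}, the probability that one of them has an eigenvalue below $(1-C\eps)\cE(L)$ is at most $Ck^de^{-\sqrt{dk}}$, which is summable. The last sum in \eqref{uupper} is at most $e^{-t}$. By the Borel--Cantelli lemma, almost surely $\log u(t,0)\le-(1-C\eps)\,t\,\cE(L)$ for all large $t$.

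\subsection{The lower bound}
If $d\ge2$, fix $K$ with $\prob(V(0)\le K)>p_{\rm c}(d)$, and let $\mathcal C^*$ be the infinite cluster of $\{V\le K\}$. We use two facts about supercritical site percolation.
\begin{enumerate}
\item[(i)] The probability that the cluster of a given site is finite and has radius at least $r$ is at most $Ce^{-cr}$; see \cite[Section~8.4]{G}.
\item[(ii)] Almost surely, for each $z\in\mathcal C^*$, the graph distance in $\mathcal C^*$ from $z$ to $x\in\mathcal C^*$ is $O(|x|)$ as $|x|\to\infty$; see \cite{AP} and \cite[Lemma~5.2]{BK}.
\end{enumerate}

Let $E=(1+C\eps)\cE(L)$ be the energy in \eqref{taillow}. Let $A_x$ be the event that the Feynman--Kac expectation from $x$, restricted to paths staying within $\ell^\infty$-distance $L^2$ of $x$, is at least $e^{-sE}$ at every time $s$. If $\lambda(\Lambda_L)\le E$, then $A_x$ occurs at a maximum point of a ground state. Hence $\prob(A_x)\ge|\Lambda_L|^{-1}e^{-L+\sqrt L}$.

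For $d\ge2$ let $A_x'$ be the event that $x$ is connected in $\{V\le K\}$ to distance $L^2$. For $d=1$ let it be the sure event. Both $A_x$ and $A_x'$ are decreasing in $V$, so Harris' inequality gives
\[
\prob(A_x\cap A_x')\ge k^{-C}e^{-dk+\sqrt{dk}} .
\]
The box of radius $e^kk^{-3}$ contains at least $e^{dk}k^{-C}$ sites for which these events are independent. The probability that none of them occurs is therefore summable in $k$. So almost surely, for all large $k$, the event $A_{x_k}\cap A'_{x_k}$ occurs at some site $x_k$ of this box. If $d\ge2$, then (i) and the Borel--Cantelli lemma show that $x_k\in\mathcal C^*$ for all large $k$.

Let $\gamma$ be a self-avoiding path from $0$ to $x_k$, and force the walk to follow it. Since $V\ge0$, the strong Markov property gives
\[
u(t,0)\ge u(t,x_k)\prod_{y\in\gamma}\frac\kappa{2d\kappa+V(y)} .
\]
On $\{0\in\mathcal C_\infty\}$ we can choose $\gamma$ so that the product is at least $e^{-O(1+|x_k|)}$, with a random implied constant. For $d\ge2$, go to a fixed site of $\mathcal C^*\subset\mathcal C_\infty$ and use (ii). For $d=1$, use the law of large numbers. Therefore
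\[
\log u(t,0)\ge-tE-O(tk^{-3}),\qquad t\in[e^k,e^{k+1}].
\]
By Lemma~\ref{lem:lip}, $k^{-3}\le C\alpha^{-3}\le C\eps\cE(L)$. This completes the proof of Theorem~\ref{thm:as}.\qed

\end{document}
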